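# Counting Ordinary Hyperplanes via Rescaling and the Circuit Imbalance Measure

Claude

*Autonomous unpublished manuscript*

## Abstract

A hyperplane spanned by a finite set $P\subset\mathbb R^d$ is *ordinary* if all but one of its points from $P$ lie in a flat of dimension $d-2$. Hansen (1965) proved that every spanning set has such a hyperplane. We show that for $d\ge 4$, any $n$ points spanning $\mathbb R^d$ determine $\Omega(n^{1/(d-3)})$ ordinary hyperplanes, with an absolute implied constant and no general position assumption. Hence their number tends to infinity with $n$ in every dimension. The bound is $\Omega(\sqrt n)$ for $d=5$, and for $d=4$ it is linear, which is the optimal order. We do not obtain a linear bound for $d\ge5$.

We rescale the homogeneous coordinates so that every point has distance exactly one from its nearest spanned hyperplane. If that hyperplane is a direct sum, the point is then one of the shortest vectors in one of two associated flats. The shortest vectors of a flat have circuit imbalance measure at most $3$, so there are few of them. A refinement of Hansen's theorem identifies the relevant flat from at most $d-3$ ordinary hyperplanes.

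## 1 Introduction

The Sylvester–Gallai theorem states that a finite non-collinear set in the real plane spans an *ordinary line*, that is, a line containing exactly two of its points. The number of such lines is well understood. Motzkin [14] showed that $n$ points span $\Omega(\sqrt n)$ of them. Kelly and Moser [11] proved the linear bound $3n/7$, and Green and Tao [8] obtained the sharp bound $n/2$ for large $n$.

In higher dimension, a hyperplane with exactly $d$ points need not exist: consider three points on each of two skew lines in $\mathbb R^3$. Motzkin [14] therefore called a spanned hyperplane ordinary if all but one of its points lie in a $(d-2)$-dimensional flat. He proved that ordinary planes exist for $d=3$, and Hansen [9] proved existence for every $d$. Linear lower bounds for $d=3$ are due to Bonnice and Kelly [3] and to Hansen [10].

For $d\ge4$, counting results are available when every $d$ of the points span a hyperplane, see Ball and Monserrat [1] and Lin and Swanepoel [13]. Without such an assumption, we know of no published lower bound that grows with $n$. We refer to [4, 5] for the history of this problem.

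No bound better than linear is possible. For odd $d$, distribute $n$ points over $(d+1)/2$ lines that together span $\mathbb R^d$, with at least three points on each. This set spans exactly $n$ hyperplanes. For even $d$, take a cone over this example.

### The Circuit Imbalance Measure

Our counting tool comes from linear programming. A *minimal linear dependence* of a real matrix $\mathbf A$ is a nonzero kernel vector with inclusion-minimal support. The *circuit imbalance measure* $\kappa_{\mathbf A}$ is the largest ratio $|\lambda_i/\lambda_j|$ between two nonzero entries of such a vector $\lambda$, see the survey [7]. Dadush, Eisenbrand, Pinchasi, Rothvoss and Singer used design matrices to prove the following bound.

**Theorem 1.1 ([6]).** *If $r\ge4$ and the columns of $\mathbf A\in\mathbb R^{r\times N}$ are nonzero and pairwise non-parallel, then $N\le\pi r^4\kappa_{\mathbf A}$.*

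Kroeker and Lund [12] improved this to $O(r^2\kappa_{\mathbf A})$. For our purposes, the improvement affects only the constants.

### 1.1 Our contributions

Our main result is a polynomial lower bound in every dimension.

**Theorem 1.2.** *Let $d\ge4$, and let $P$ be a set of $n$ points that affinely spans $\mathbb R^d$. The number $m$ of ordinary hyperplanes of $P$ satisfies*
$$n\le(2^d+d)\,m+3\pi d(d+1)^4\,m^{d-3}.$$
*In particular, $m\ge n^{1/(d-3)}/24000$.*

We have not optimized the constant.

As in the work of Kelly and Moser [11], we charge each point to nearby ordinary objects. The difficulty in high dimension is that an ordinary hyperplane may contain almost all of the points, so many points may be charged to it. We control this by choosing the homogeneous coordinates carefully. Rescaling in order to compare unrelated linear dependencies is also the basis of the design matrix method [2], although our scaling is a different one.

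Represent $P$ by a set $E$ of vectors in $\mathbb R^{d+1}$, each scaled to have distance $1$ from the nearest spanned hyperplane that misses it. Call a vector $c$ of a flat $N$ *balanced* in $N$ if, for every spanned hyperplane of $N$ that misses $c$, no vector of $N$ off that hyperplane is more than three times closer to it than $c$ is. Section 2 gives the formal definitions.

**Lemma 1.3.** *Suppose that the nearest hyperplane of $c\in E$ is a direct sum $B\cup B'$. Then $c$ is balanced in the flat spanned by $B\cup\{c\}$ or in the flat spanned by $B'\cup\{c\}$.*

By Theorem 1.1, a flat has only $O(d^4)$ balanced vectors. It remains to recover the appropriate flat from few ordinary hyperplanes.

For this we refine Hansen's theorem. The spanned hyperplanes of a configuration divide its linear span into closed cones, called *cells*. An ordinary hyperplane is *safe* for a cell $\Delta$ if its span meets $\Delta$ only inside the span of its codimension two part.

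**Theorem 1.4.** *Let $B$ be a connected real configuration of rank $s\ge2$, and let $\Delta$ be one of its cells.*

1. *Some hyperplane of $B$ has a span that meets $\Delta$ only in $0$.*
2. *There are at most $s-1$ ordinary hyperplanes of $B$, each safe for $\Delta$, whose spans have no nonzero vector of $\Delta$ in common.*

The idea of strengthening the induction by prescribing a cell to be avoided is Hansen's [9]. Choosing a nearest point and hyperplane goes back to the proofs of the Sylvester–Gallai theorem by Gallai and Kelly (see [4]). Shannon [16] used the same choice to find simplicial cells in arrangements.

### 1.2 Further Applications

Theorem 1.2 has a dual form. A *chord* of a circuit is an element outside the circuit that lies in its span. A matroid is *cosimple* if it has no cocircuit with fewer than three elements.

**Corollary 1.5.** *A cosimple real representable matroid with $n$ elements and rank $n-\rho$, where $\rho\ge5$, has at least $n^{1/(\rho-4)}/24000$ circuits with a chord.*

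### 1.3 Open Questions

We fall short of a linear bound for $d\ge5$, and this remains the main question. Our loss comes from using several ordinary hyperplanes to identify one flat.

In Theorem 1.4(2), a single hyperplane does not always suffice. Take a basis $b_1,b_2,b_3$ together with the three differences $b_i-b_j$, and let $\Delta$ be the positive orthant. Every ordinary hyperplane of this configuration contains some $b_k\in\Delta$. It would already be interesting to prove a lower bound $n^{\alpha}$ with $\alpha>0$ independent of $d$.

## 2 Matroid Theory Preliminaries

A *configuration* is a finite set $E$ of nonzero, pairwise non-parallel real vectors. Its *rank* $r$ is the dimension of $V=\operatorname{span}E$. A *flat* is the intersection of $E$ with a linear subspace, and a *hyperplane* is a flat of rank $r-1$.

The *components* of $E$ form the finest partition $E=B_1\cup\dots\cup B_k$ with $V=\bigoplus_i\operatorname{span}B_i$. For a component $B$ and $x\in V$, we write $x_B$ for the summand of $x$ in $\operatorname{span}B$. The configuration is *connected* if $k=1$. A *coloop* is an element that forms a component by itself, and every other component has rank at least $2$.

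A hyperplane $H$ is *ordinary* if it has a coloop $e$. We then call $F=H\setminus\{e\}$ an *axis* of $H$. Mapping $p\in P$ to $(1,p)$ gives a configuration of rank $d+1$ with the same ordinary hyperplanes as $P$. Multiplying vectors by nonzero scalars changes none of these notions.

We use three standard facts, see [15].

- The components of a flat are flats.
- A connected matroid stays connected when a nonzero vector from its span is added, even one parallel to an existing element.
- Any two elements of a connected matroid lie in a common cocircuit, that is, some hyperplane misses both.

For $f\in V^*$ let $Z(f)=\{e\in E:f(e)=0\}$. We call $f$ a *spanned functional* of $E$ if $Z(f)$ has rank $r-1$. The spanned functionals span $V^*$. Every spanned functional of a flat extends to one of $E$: extend a basis of the flat to a basis of $E$, and assign the value $0$ to the new vectors. We also use the following observation.

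**(∗)** *Let $f$ be spanned and $A=Z(f)$, and let $u\in V^*$ restrict to a spanned functional of $A$. If a nonzero linear combination of $f$ and $u$ vanishes at some $h\in E\setminus A$, then it is spanned.*

Indeed, it vanishes on $Z(u)\cap A$, which has rank $r-2$, and on $h\notin\operatorname{span}A$.

A vector $z\in V$ is *generic* if no spanned functional vanishes at it. For generic $z$ put
$$U(E,z)=\{u\text{ spanned}:u(z)=1\},\qquad \Delta(E,z)=\{\gamma\in V:u(\gamma)\ge0\text{ for all }u\in U(E,z)\}.$$
The set $U(E,z)$ is finite, and the cones $\Delta(E,z)$ are the cells of $E$. An ordinary hyperplane $H$ is *safe* for a cell $\Delta$ if it has an axis $F$ with
$$\Delta\cap\operatorname{span}H\subseteq\operatorname{span}F.$$

A spanned functional of a component $B$, extended by zero on the other components, is spanned for $E$. Consequently $z_B$ is generic for $B$, and
$$\gamma\in\Delta(E,z)\ \Longrightarrow\ \gamma_B\in\Delta(B,z_B).\tag{2.1}$$

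**Definition 2.1.** Let $A$ be a hyperplane of $E$ and $c\in E\setminus A$. Let $f$ be the functional with $Z(f)=A$ and $f(c)=1$, and let $\Pi(x)=x-f(x)c$ be the projection onto $\operatorname{span}A$ along $c$. For $h\in E\setminus A$ put $\gamma_h=\Pi(h)/f(h)$. Let $z\in\operatorname{span}A$ be generic for $A$. We call $(A,c,z)$ a *pyramid* if $\gamma_h\in\Delta(A,z)$ for all $h\in E\setminus A$.

## 3 From nearest hyperplanes to the $\kappa$ measure

Throughout this section, $E$ spans $\mathbb R^r$ with $r=d+1\ge5$, and $\|\cdot\|$ is the Euclidean norm.

### 3.1 Rescaling the configuration

For $c\in E$ let $\delta(c)>0$ be the minimum of $|f(c)|/\|f\|$ over all spanned $f$ with $f(c)\ne0$. Replace every $c$ by $c/\delta(c)$. This does not move any spanned hyperplane, so afterwards
$$|f(h)|\ge\|f\|\qquad\text{whenever $f$ is spanned, $h\in E$ and $f(h)\ne0$.}\tag{3.1}$$
For every $c$ we fix a spanned functional $f_c$ with $f_c(c)=\|f_c\|=1$. We call $A_c=Z(f_c)$ the *nearest hyperplane* of $c$.

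**Lemma 3.1.** *For every $c\in E$ there is a vector $z$ such that $(A_c,c,z)$ is a pyramid. Moreover, a hyperplane is the nearest hyperplane of at most $2^d$ elements.*

*Proof.* Write $A=A_c$ and $f=f_c$, and let $\nu$ be the unit vector with $f=\langle\nu,\cdot\rangle$. Let $u$ be a spanned functional of $A$, extended by $u(c)=0$. Suppose that $h\notin A$ and $u(h)\ne0$, and put $t=f(h)/u(h)\ne0$.

By (∗), the functional $f-tu$ is spanned. It takes the value $1$ at $c$, so (3.1) gives
$$1\ge\|f-tu\|^2=1-2t\,u(\nu)+t^2\|u\|^2.$$
Thus $t\,u(\nu)>0$, and therefore
$$\frac{u(h)}{f(h)}\,u(\nu)>0.\tag{3.2}$$

We have $u(h)/f(h)=u(\gamma_h)$ and $u(\nu)=u(\Pi\nu)$. Up to scaling $u$, there are finitely many inequalities (3.2), and all are strict. They therefore remain true when $\Pi\nu$ is replaced by a nearby generic $z\in\operatorname{span}A$. Then $(A,c,z)$ is a pyramid.

For the second statement, fix $A$ and a unit functional $f=\langle\nu,\cdot\rangle$ with $Z(f)=A$. After changing signs, we may assume that $f(c)=1$ for every $c$ with $A_c=A$. Let $u_1,\dots,u_d$ be the dual basis to a basis of $A$, extended by $u_i(\nu)=0$.

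Suppose that $A_c=A_{c'}=A$ and $u_i(c)>u_i(c')$. Applying (3.2) with $u=u_i-u_i(c)f$ and $h=c'$ gives $u_i(c)>0$. Exchanging the roles of $c$ and $c'$ gives $u_i(c')<0$. Since $f,u_1,\dots,u_d$ is a basis of the dual space, $c$ is determined by the set $\{i:u_i(c)>0\}$. ∎

### 3.2 Balanced elements

**Definition 3.2.** An element $c$ of a flat $N$ is *balanced in $N$* if $|x(h)|\ge|x(c)|/3$ for every spanned functional $x$ of $N$ and every $h\in N$ with $x(h)\ne0$.

Spanned functionals of a subflat extend to $N$. Hence an element that is balanced in $N$ is balanced in every subflat of $N$ that contains it.

*Proof of Lemma 1.3.* We are given $\operatorname{span}A_c=\operatorname{span}B\oplus\operatorname{span}B'$. Let $N$ and $N'$ be the flats spanned by $B\cup\{c\}$ and $B'\cup\{c\}$. Their spans add up to $\mathbb R^r$ and intersect in $\mathbb Rc$.

Let $X$ and $Y$ be the sets of spanned functionals of $N$ and $N'$, respectively, that take the value $1$ at $c$. For $x\in X$ and $y\in Y$ there is a unique functional $f_{x,y}$ on $\mathbb R^r$ that restricts to $x$ and $y$. Its kernel is $\ker x\oplus\ker y$, so it is spanned. We have $f_c=f_{x_0,y_0}$ for some $x_0\in X$ and $y_0\in Y$.

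Suppose that $c$ is balanced in neither flat. Then there are $x_1\in X$ and $h\in N$ with $0<|x_1(h)|<1/3$. By (3.1),
$$\|f_{x_1,y}\|\le|f_{x_1,y}(h)|=|x_1(h)|<1/3\qquad\text{for every }y\in Y.$$
Likewise there is $y_1\in Y$ with $\|f_{x,y_1}\|<1/3$ for every $x\in X$. Comparing restrictions to $N$ and $N'$ shows that
$$f_c=f_{x_1,y_0}+f_{x_0,y_1}-f_{x_1,y_1}.$$
Hence $\|f_c\|<1$, a contradiction. ∎

### 3.3 From balanced elements to a $\kappa$ bound

**Lemma 3.3.** *At most $3\pi r^4$ elements are balanced in any given flat $N$.*

*Proof.* Let $\mathbf A$ be the matrix whose columns are the elements balanced in $N$. If they are independent, there are at most $r$ of them.

Otherwise, let $\lambda$ be a minimal linear dependence with support $C$, and let $a,b\in C$ be distinct. Extend the independent set $C\setminus\{b\}$ to a basis of $N$, and let $x$ be the coordinate functional of $a$ in this basis. Then $x$ is a spanned functional of $N$, and
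$$\lambda_ax(a)+\lambda_bx(b)=0.$$
Since $b$ is balanced and $x(a)\neq0$, we get $|\lambda_a/\lambda_b|=|x(b)/x(a)|\le3$. Thus $\kappa_{\mathbf A}\le3$, and Theorem 1.1 applies. ∎

## 4 Proof of Theorem 1.2

In this section we assume Theorem 1.4, which is proved in Section 5. Safe hyperplanes are useful because they lift through pyramids. The next lemma holds for every configuration $E$, with any scaling.

**Lemma 4.1.** *Let $(A,c,z)$ be a pyramid in $E$, and let $B$ be a component of $A$. Let $H=F\cup\{e\}$ be an ordinary hyperplane of $B$ that is safe for $\Delta(B,z_B)$, with axis $F$. Let $w$ be a functional on $\operatorname{span}B$ with kernel $\operatorname{span}H$, extended by zero on $(A\setminus B)\cup\{c\}$.*

*Then $\widehat H=Z(w)$ is an ordinary hyperplane of $E$. Its axis $\widehat H\setminus\{e\}$ spans*
$$L=\operatorname{span}\big(F\cup(A\setminus B)\cup\{c\}\big).$$

*Proof.* The space $L$ has dimension $r-2$, and $\ker w=L\oplus\mathbb Re$. Hence $\widehat H$ is a hyperplane. Let $h\in\widehat H\setminus\{e\}$.

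If $h\in A$, then $h\in F\cup(A\setminus B)\subseteq L$.

If $h\notin A$, then $w(\gamma_h)=0$. By (2.1) and safety,
$$(\gamma_h)_B\in\Delta(B,z_B)\cap\operatorname{span}H\subseteq\operatorname{span}F.$$
Thus $h=f(h)(c+\gamma_h)\in L$. ∎

*Proof of Theorem 1.2.* Let $E$ be the configuration associated with $P$, rescaled as in Section 3.1. For $c\in E$, let $A=A_c$, and let $(A,c,z)$ be a pyramid given by Lemma 3.1. The flat $A$ has rank $d$. We count the elements $c$ in three classes.

**Case 1: $A$ has a coloop.** Then $A$ is ordinary. By Lemma 3.1, there are at most $2^dm$ such elements $c$.

**Case 2: $A$ is connected.** By Theorem 1.4(1), some spanned functional $w$ of $A$ vanishes at no nonzero vector of $\Delta(A,z)$. Extend it by $w(c)=0$.

If $h\notin A$ and $w(h)=0$, then $w(\gamma_h)=0$. Hence $\gamma_h=0$, which means that $h=c$. So $Z(w)$ consists of a hyperplane of $A$ together with $c$, and it is an ordinary hyperplane with coloop $c$. A hyperplane has at most $d$ coloops, so there are at most $dm$ such elements $c$.

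**Case 3: $A$ has at least two components and no coloop.** Split the components into two nonempty groups. By Lemma 1.3, we can write $A=B\cup S$, where $B$ and $S$ are the unions of the two groups, and $c$ is balanced in
$$N=E\cap\operatorname{span}(B\cup\{c\}).$$
Since $B$ has rank at least $2$, the ranks $s_1,\dots,s_l$ of the components $S_1,\dots,S_l$ of $S$ sum to at most $d-2$.

Apply Theorem 1.4(2) to each $S_i$ and the cell $\Delta(S_i,z_{S_i})$, and lift the resulting hyperplanes by Lemma 4.1. This gives a nonempty family of at most
$$\sum_{i=1}^l(s_i-1)\le d-3$$
ordinary hyperplanes of $E$. Their intersection $W$ is a flat that contains $N$.

Let $h\in W\setminus A$. For every $i$, the vector $(\gamma_h)_{S_i}$ lies in $\Delta(S_i,z_{S_i})$ and in the spans of all the hyperplanes chosen for $S_i$. It is therefore zero. Hence $\gamma_h\in\operatorname{span}B$ and $h\in N$. This shows that
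$$W=N\cup(W\cap S).$$
Since $\operatorname{span}N\cap\operatorname{span}S=\{0\}$, the component of $W$ that contains $c$ is a subflat of $N$. Thus $c$ is balanced in this component.

There are at most $m^{d-3}$ possibilities for $W$, and each has at most $d$ components. By Lemma 3.3, Case 3 accounts for at most $3\pi d(d+1)^4m^{d-3}$ elements.

Adding the three cases proves the first inequality. It implies $n\le C_d\,m^{d-3}$, where
$$C_d=2^d+d+3\pi d(d+1)^4.$$
We have $C_4<24000$ and $C_{d+1}\le3C_d$ for $d\ge4$. Hence $C_d\le24000^{\,d-3}$, which gives the second inequality. ∎

## 5 A refinement of Hansen's theorem

We now prove Theorem 1.4. Let $B$ be a connected configuration of rank $s\ge2$, let $z$ be generic, and write $U=U(B,z)$ and $\Delta=\Delta(B,z)$. In this section, zero sets $Z(\cdot)$ are taken in $B$. We call $u\in U$ *interior* if $u(\gamma)>0$ for all $\gamma\in\Delta\setminus\{0\}$.

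### 5.1 Interior hyperplanes

The first part of Theorem 1.4 is the following statement.

**Lemma 5.1.** *There is an interior functional in $U$.*

*Proof.* For $u\in U$ put $\Phi(u)=\Delta\cap\ker u$, and choose $u$ with $\Phi(u)$ minimal under inclusion. Suppose that $\Phi(u)$ contains some $\gamma\ne0$. Let $G=Z(u)$, so that $\gamma\in\operatorname{span}G$. Fix $b\in B\setminus G$, and let $\Pi$ be the projection onto $\operatorname{span}G$ along $b$.

We claim that if $w$ is a spanned functional of $G$ with $w(\gamma)\ne0$, then $w(\Pi h)=0$ for all $h\in B\setminus G$.

Suppose this fails for some $h$. Let $F$ be the hyperplane of $G$ on which $w$ vanishes. Then $G$ and the flats spanned by $F\cup\{b\}$ and $F\cup\{h\}$ are three distinct hyperplanes of $B$. Let $u,u_1,u_2\in U$ be their functionals. All three lie on the affine line of functionals that vanish on $F$ and take the value $1$ at $z$.

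On $\operatorname{span}G$, both $u_1$ and $u_2$ are nonzero multiples of $w$. As $\gamma\in\Delta$, this gives $u_1(\gamma),u_2(\gamma)>0=u(\gamma)$. So $u_1$ and $u_2$ lie on the same side of $u$, and after exchanging indices, $u_1$ is strictly between $u$ and $u_2$. Therefore $\Phi(u_1)=\Phi(u)\cap\Phi(u_2)$. This is a subset of $\Phi(u)$ that misses $\gamma$, contradicting minimality. The claim follows.

Let $K$ be a component of $G$ with $\gamma_K\ne0$. Suppose that $(\Pi h)_K\ne0$ for some $h\in B\setminus G$. Adjoin $\gamma_K$ and $(\Pi h)_K$ to $K$ as two new elements. The resulting matroid is connected, so one of its hyperplanes misses both new elements. This hyperplane is spanned by elements of $K$. Its functional, extended by zero on $G\setminus K$, contradicts the claim.

Hence $(\Pi h)_K=0$ for all $h\in B\setminus G$. So $B\setminus K$ lies in $\operatorname{span}((G\setminus K)\cup\{b\})$, which meets $\operatorname{span}K$ only in $0$. This contradicts the connectivity of $B$. ∎

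### 5.2 Safe ordinary hyperplanes

**Lemma 5.2.** *For every nonzero $\gamma\in\Delta$, there is an ordinary hyperplane of $B$ that is safe for $\Delta$ and whose span misses $\gamma$.*

*Proof.* We use induction on $s$. Take an interior functional $u_0$. Since $B$ has no coloop, $u_0$ is nonzero on at least two elements. Choose one of them, $b$, that is not parallel to $\gamma$, and change its sign if necessary so that $u_0(b)>0$.

Among all interior $u\in U$ with $u(b)>0$, choose one that minimizes $u(b)$. Let $G=Z(u)$. If $G$ has a coloop, then $G$ is the required hyperplane, because $\Delta\cap\operatorname{span}G=\{0\}$. This covers the base case $s=2$. Assume from now on that $G$ has no coloop.

Let $\Pi$ be the projection onto $\operatorname{span}G$ along $b$, and let $z'=\Pi z$. A spanned functional $w$ of $G$, extended by $w(b)=0$, is spanned for $B$ and satisfies $w\circ\Pi=w$. Thus $z'$ is generic for $G$, the extension maps $U(G,z')$ into $U$, and
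$$\Pi(\Delta)\subseteq\Delta(G,z').\tag{5.1}$$

We next show that $(G,b,z')$ is a pyramid in $B$. Otherwise, there are $w\in U(G,z')$ and $h\in B\setminus G$ with $w(h)/u(h)<0$. Then
$$u'=tu+(1-t)w$$
vanishes at $h$ for some $t\in(0,1)$. We have $u'(z)=1$, so $u'\in U$ by (∗). It is interior, since $u$ is interior and $w\ge0$ on $\Delta$. But $0<u'(b)=t\,u(b)<u(b)$, contrary to the choice of $u$.

As $\gamma$ is not parallel to $b$, some component $K$ of $G$ has $(\Pi\gamma)_K\ne0$. By (5.1) and (2.1), this vector lies in $\Delta(K,z'_K)$. The rank of $K$ is at least $2$ and less than $s$. By induction, $K$ has an ordinary hyperplane $H$, with axis $F$, that is safe for $\Delta(K,z'_K)$ and whose span misses $(\Pi\gamma)_K$.

Lemma 4.1 lifts $H$ to an ordinary hyperplane $\widehat H$ of $B$. A vector $x$ lies in $\operatorname{span}\widehat H$ exactly when $(\Pi x)_K\in\operatorname{span}H$. Thus $\gamma\notin\operatorname{span}\widehat H$.

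Finally, let $x\in\Delta\cap\operatorname{span}\widehat H$. By (5.1), (2.1) and the safety of $H$, we have $(\Pi x)_K\in\operatorname{span}F$. Hence
$$x\in\operatorname{span}\big(F\cup(G\setminus K)\cup\{b\}\big),$$
which is the span of the axis of $\widehat H$. So $\widehat H$ is safe for $\Delta$. ∎

*Proof of Theorem 1.4.* Part (1) is Lemma 5.1.

For part (2), let $H_1$ be any safe ordinary hyperplane, which exists by Lemma 5.2. By safety, the cone $\Delta_1=\Delta\cap\operatorname{span}H_1$ spans a space of dimension at most $s-2$.

As long as $\Delta_j$ contains a nonzero vector $\gamma$, take a safe ordinary hyperplane $H_{j+1}$ whose span misses $\gamma$, and put $\Delta_{j+1}=\Delta_j\cap\operatorname{span}H_{j+1}$. Each step lowers $\dim\operatorname{span}\Delta_j$. We therefore reach $\Delta_j=\{0\}$ for some $j\le s-1$. ∎

## 6 An application to circuits with chords

*Proof of Corollary 1.5.* Let $\mathcal M$ be the given matroid, with ground set $E$. Its dual $\mathcal M^*$ is simple, real representable and of rank $\rho$. After rescaling the vectors so that they lie on an affine hyperplane, it is represented by $n$ points that affinely span $\mathbb R^{\rho-1}$.

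The circuits $C$ of $\mathcal M$ are the complements of the hyperplanes $H$ of $\mathcal M^*$, and $(\mathcal M^*|H)^*=\mathcal M/C$. Thus $e\in H$ is a coloop of $H$ if and only if it is a loop of $\mathcal M/C$, that is, a chord of $C$. The claim now follows from Theorem 1.2 with $d=\rho-1$. ∎
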